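\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{The Painlev\'e Property for Polynomial Hamiltonians\\ with a Nonsingular Leading Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in any number of degrees of freedom, the time-dependent polynomial Hamiltonian systems whose Hamiltonian has a nonsingular leading form and whose solutions are all meromorphic. Up to affine changes of variables, the nonlinear ones are the products of Noumi--Yamada systems of type~$A^{(1)}_{2k}$, each one running in a time of its own.
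\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The solutions of a nonlinear differential equation in the complex domain have singularities whose position depends on the initial condition. The equation has the \emph{Painlev\'e property} if all of these are poles. The problem of listing such equations goes back to Painlev\'e~\cite{painleve}. The six equations that bear his name can be written as polynomial Hamiltonian systems with one degree of freedom, and it is natural to ask for the corresponding list when there are more. We will give it, in every dimension, for the Hamiltonians whose homogeneous part of highest degree is \emph{nonsingular}, that is, has no critical point other than the origin. A generic polynomial satisfies this condition.

Most of the known classifications concern small dimensions. Bureau classified the nonautonomous quadratic systems in two variables (see~\cite{guillot-bureau} for a revised account). Cubic Hamiltonians with one degree of freedom lead to the first, second and fourth Painlev\'e equations~\cite{dellatti-kecker}. In three variables, Guillot has classified several families of homogeneous quadratic systems with single-valued solutions~\cite{guillot-fourier,guillot-sigma}. With two degrees of freedom, we have the H\'enon--Heiles Hamiltonians~\cite{cmv} and the lists of systems that come from isomonodromic deformations~\cite{kns}.

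The work closest to ours is that of Chiba~\cite{chiba}, who proposed to sort the polynomial Painlev\'e Hamiltonians by the weights of their leading part, assumed to have an isolated singularity. He determined the admissible weights up to three degrees of freedom. Our case is that of the weight~$(1,\ldots,1;3)$. For it, with two degrees of freedom, he gives two examples: the Noumi--Yamada system of type~$A_4^{(1)}$ and the product of two fourth Painlev\'e equations. As far as we know, it had not been decided whether there are others, in this dimension or in any higher one.

We will only need the leading part of the system to be Hamiltonian. Let~$\Delta\subset\C$ be a simply connected domain and~$V$ a complex vector space of dimension~$n=2m$. Consider the system
\begin{equation}\label{system}
x'=X_e(t,x)+X_{e-1}(t,x)+\cdots+X_0(t,x),\qquad x\in V,\quad t\in\Delta,\quad e\geq 2,
\end{equation}
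where~$X_j$ is a homogeneous polynomial map of degree~$j$ in~$x$ with coefficients holomorphic in~$\Delta$. For us, it has the Painlev\'e property if every local solution extends meromorphically to~$\Delta$.

\begin{main}
Suppose that, for each~$t\in\Delta$, the vector field~$X_e(t,\cdot)$ vanishes only at the origin and is Hamiltonian for some linear symplectic form on~$V$. Then~\eqref{system} has the Painlev\'e property if and only if~$e=2$ and some affine change of variables, depending holomorphically on~$t\in\Delta$, transforms it into a product of systems of the form
\begin{gather}
(f_i+f_{i+1})'=\tau'(t)\big(f_i^2-f_{i+1}^2+\alpha_i\big),\qquad i\in\Z/(2k+1),\tag{$\mathrm{C}_k$}\label{chain}\\
2\sum_i f_i=\tau(t)\sum_i\alpha_i+\gamma.\nonumber
\end{gather}
Each factor has its own integer~$k\geq1$, its own constants~$\alpha_i$ and~$\gamma$, and its own holomorphic function~$\tau\colon\Delta\to\C$, whose derivative vanishes nowhere.

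The integers~$k$ form a partition of~$m$. Every partition occurs for some Hamiltonian system, and different partitions give linearly inequivalent quadratic parts.
\end{main}

For~$\tau=t$, system~\eqref{chain} is the periodic \emph{dressing chain} of Veselov and Shabat~\cite{veselov-shabat}. In the variables~$y_i=f_i+f_{i+1}$ it reads
\[
y_i'=y_i\,(y_{i-1}-y_{i-2}+\cdots-y_{i-2k})+\alpha_i,
\]
which is the Noumi--Yamada system of type~$A^{(1)}_{2k}$~\cite{adler,noumi-yamada}. For~$k=1$ it is the fourth Painlev\'e equation or its autonomous limit. Thus, Chiba's two examples and their autonomous limits account for all the systems with~$m=2$. The leading form of the Hamiltonian has no moduli: it is a sum, in separate variables, of the cubics~$\sum f_i^3$ restricted to~$\sum f_i=0$. For instance, the only smooth cubic surfaces that occur are those of Fermat and of Clebsch.

\begin{Corollary}\label{autonomous}
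Let~$H$ be a time-independent polynomial Hamiltonian of degree at least three with a nonsingular leading form. All the solutions of its system are meromorphic in~$\C$ if and only if, after a constant affine change of variables, it is a product of systems~\eqref{chain} with~$\tau=t$ and~$\sum\alpha_i=0$.
\end{Corollary}

These last systems are Liouville integrable and describe finite-gap potentials~\cite{veselov-shabat}. In this class, Kowalevski's requirement that the solutions be meromorphic therefore implies integrability.

The proof rests on the Kowalevski exponents of the leading part. These are integers, and the symplectic form pairs them. At a pole of the general solution all the nontrivial ones are positive, and this forces the Hessian of the cubic to have rank two at the residue. A contour integral shows that there are enough such residues to span~$V$ (Section~\ref{sec:poles}). In Section~\ref{sec:quadratic} we show that they are arranged like the simple roots of a union of affine Dynkin diagrams of type~$A$, which determines the quadratic part. The remaining terms are found in Section~\ref{sec:lower}. The converse, which we do not claim as new for generic parameters, is deduced in Section~\ref{sec:converse} from the theory of isomonodromic deformations.

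The two hypotheses on the leading part are needed: the first Painlev\'e equation has a cubic Hamiltonian with a singular leading form, and the system~$x_i'=x_i^2$ is not Hamiltonian. We do not treat the other weights in Chiba's list. Nor do we treat systems whose solutions are single-valued but have movable singularities other than poles.

\section{Preliminaries}

\subsection{Meromorphic continuation}

We will use two classical theorems (see also~\cite{siu}). Let~$0<\rho<R\leq\infty$.

\begin{Theorem}[Rothstein~\cite{rothstein}]\label{rothstein}
Let~$U\subset\C^n$ be a domain and let~$f(t,\xi)$ be holomorphic in~$\{|t|<\rho\}\times U$. If~$f(\cdot,\xi)$ extends meromorphically to~$\{|t|<R\}$ for every~$\xi\in U$, then~$f$ extends meromorphically to~$\{|t|<R\}\times U$.
\end{Theorem}

\begin{Theorem}[Hartogs--Levi]\label{levi}
Let~$0<\sigma_1<\sigma_2$. A meromorphic function on the union of $\{|t|<\rho,\ |s|<\sigma_2\}$ and~$\{|t|<R,\ \sigma_1<|s|<\sigma_2\}$ extends meromorphically to~$\{|t|<R,\ |s|<\sigma_2\}$.
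\end{Theorem}

\subsection{Balances and Kowalevski exponents}\label{sec:balances}

Let~$P$ be a homogeneous polynomial vector field of degree~$e\geq2$ on a space of dimension~$n\geq 1$, vanishing only at the origin. For~$c\neq0$, the equation~$P(x)+cx=0$ has no solutions at infinity. By B\'ezout's theorem it has exactly~$e^n$ solutions, counted with multiplicity. The origin is a simple one, so there are others.

\begin{Definition}
A \emph{balance} of a homogeneous quadratic vector field~$Q$ on~$V$ is a vector~$a\neq0$ with~$Q(a)=-a$, so that~$a/t$ is a solution of~$Q$. The operator~$\mathbb{I}+DQ(a)$ has the eigenvalue~$-1$, with eigenvector~$a$. Its other~$n-1$ eigenvalues are the \emph{Kowalevski exponents} of~$a$. The balance is \emph{principal} if this operator is diagonalizable and all the exponents are positive integers.
\end{Definition}

Following Painlev\'e~\cite{painleve}, fix~$t_*\in\Delta$ and set~$t=t_*+\delta^{e-1}u$, $x=z/\delta$. System~\eqref{system} becomes
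\begin{equation}\label{scaled}
\frac{\dd z}{\dd u}=\sum_{j=0}^e\delta^{e-j}X_j\big(t_*+\delta^{e-1}u,z\big).
\end{equation}
It depends holomorphically on~$\delta$, and for~$\delta=0$ it is the autonomous system~$X_e(t_*,\cdot)$. When~$e=2$ we write~$Q_t=X_2(t,\cdot)$. The next lemma is essentially known; the periodicity argument in its proof is Guillot's (\cite[Section~2]{guillot-fourier}, \cite[Section~2.2]{guillot-sigma}).

\begin{Lemma}\label{simple}
Suppose that~\eqref{system} has the Painlev\'e property and that each~$X_e(t,\cdot)$ vanishes only at the origin. Then~$e=2$. For every~$t$, the field~$Q_t$ has exactly~$2^n-1$ balances, and they span~$V$. At each balance~$a$, the operator~$\mathbb{I}+DQ_t(a)$ is diagonalizable, with nonzero integer eigenvalues.
\end{Lemma}

\begin{proof}
Fix~$t_*$, and consider a solution of~\eqref{scaled} for~$\delta=0$ that can be continued along the circle~$|u|=1$, starting at~$u=1$. For small~$\delta\neq0$, the solution with the same initial value can also be continued along the circle. It returns to this value, since it is meromorphic in a larger disc. In the limit, the original solution returns to its initial value as well.

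Let~$v\neq0$ satisfy~$X_e(t_*,v)=-v/(e-1)$. Then~$u^{-1/(e-1)}v$ is a solution for~$\delta=0$, and it closes up only if~$e=2$.

Let~$Q=Q_{t_*}$, let~$a$ be a balance, and let~$M=\mathbb{I}+DQ(a)$. For~$w=uz$ and~$u=\exp(\ii\theta)$, the equation~$\dd z/\dd u=Q(z)$ becomes~$\dd w/\dd\theta=\ii(w+Q(w))$. The flow~$\phi_\theta$ of the latter fixes~$a$, and we have just seen that~$\phi_{2\pi}$ is the identity near~$a$. Hence~$\exp(2\pi\ii M)=\mathbb{I}$, so~$M$ is diagonalizable with integer eigenvalues. The map
\[
w\mapsto\frac1{2\pi}\int_0^{2\pi}\exp(-\ii\theta M)\big(\phi_\theta(w)-a\big)\,\dd\theta
\]
has derivative~$\mathbb{I}$ at~$a$ and conjugates~$\phi_\theta$ to~$\exp(\ii\theta M)$. Since~$a$ is an isolated zero of~$w+Q(w)$, the operator~$M$ is invertible. The~$2^n$ solutions of~$Q(x)+x=0$ are thus simple.

Suppose that they all lie in a hyperplane~$W$. The cone~$Q(W)$ has dimension less than~$n$, so there is a vector outside~$W\cup Q(W)$. Let~$\pi\colon V\to W$ be the projection along it. The field~$\pi\circ Q$ on~$W$ vanishes only at the origin, so~$\pi Q(x)+x=0$ has at most~$2^{n-1}$ solutions in~$W$. This is a contradiction.
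\end{proof}

By the implicit function theorem, the solutions of~$Q_t(x)+x=0$ form an unramified covering of~$\Delta$. It is trivial because~$\Delta$ is simply connected. The balances are therefore the values of~$2^n-1$ holomorphic maps~$\Delta\to V$, which we call \emph{branches}. The exponents, being integers, are constant along a branch, and it makes sense to speak of \emph{principal branches}.

\subsection{The dressing chains}\label{sec:model}

Given a symplectic form~$\omega$, the Hamiltonian field~$X_H$ of~$H$ is defined by~$\omega(X_H,\cdot)=\dd H$.

Let~$N=2k+1\geq3$, let~$(e_i)$ be the standard basis of~$\C^N$, indexed by~$\Z/N$, and set
\[
V_k=\Big\{f\in\C^N:\ \sum f_i=0\Big\},\qquad r_i=e_i-e_{i+1},\qquad y_i(f)=f_i+f_{i+1}.
\]
Since~$N$ is odd, the map~$f\mapsto(y_i(f))_i$ is an automorphism of~$\C^N$, and it preserves~$V_k$. We may thus define a quadratic field~$Q^{(k)}$ on~$V_k$ by
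\begin{equation}\label{model}
y_i\big(Q^{(k)}(f)\big)=f_i^2-f_{i+1}^2.
\end{equation}
If it vanishes at~$f$, then~$f_i=\pm f_1$ for all~$i$. A sum of an odd number of signs is not zero, so~$f=0$. Substituting in~\eqref{model} shows that each~$r_i$ is a balance.

The~$r_i$ span~$V_k$, with the single relation~$\sum r_i=0$. Since~$\sum y_i=0$ on~$V_k$, the formula~$\omega_k(f,r_i)=y_i(f)$ defines a bilinear form on~$V_k$, which is nondegenerate. We have~$\omega_k(r_{i\pm1},r_i)=\pm1$, and~$\omega_k(r_j,r_i)=0$ for the other values of~$j$, so~$\omega_k$ is symplectic. Formula~\eqref{model} says that~$Q^{(k)}$ is the Hamiltonian field of~$\frac13\sum f_i^3$.

Given the constants~$\alpha_i$, let
\begin{equation}\label{parameters}
\varepsilon=\frac1N\sum\alpha_i,\qquad b_{i+1}-b_i=\alpha_i-\varepsilon,\qquad\sum b_i=0.
\end{equation}
These define a linear isomorphism~$\alpha\mapsto(\varepsilon,b)$ from~$\C^N$ to~$\C\times V_k$. In~\eqref{chain}, the mean of the~$f_i$ is a given function of~$t$, with derivative~$\frac12\varepsilon\tau'$. Subtracting it from each~$f_i$, we obtain a system on~$V_k$. It is Hamiltonian for~$\omega_k$, with Hamiltonian~$\tau'\sum\big(\frac13f_i^3-b_if_i\big)$, and its quadratic part is~$\tau'Q^{(k)}$. Every product of chains is thus a Hamiltonian system that satisfies the hypothesis of the Main Theorem.

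\section{The poles of the general solution}\label{sec:poles}

In this section we keep the hypotheses of Lemma~\ref{simple}; the symplectic form plays no role. The classical Painlev\'e test asks for one principal balance (see~\cite{adler-vm,chiba}). We need many.

\begin{Definition}
A principal branch~$r$ is \emph{attained} if, for every~$t_0$ in some nonempty open subset of~$\Delta$, there is a solution of~\eqref{system} with a simple pole at~$t_0$ of residue~$r(t_0)$.
\end{Definition}

\begin{Lemma}\label{generic}
Let~$t_1\in\Delta$. For almost every~$\xi\in V$, each pole~$t_0$ of the solution with~$x(t_1)=\xi$ is simple, and its residue is~$r(t_0)$ for some attained branch~$r$.
\end{Lemma}

\begin{proof}
Denote this solution by~$x(t,\xi)$. It is holomorphic near~$\{t_1\}\times V$. Identify~$\Delta$ with a disc centered at~$t_1$, or with~$\C$. By Theorem~\ref{rothstein}, applied to balls of~$V$, the map~$x$ is meromorphic on~$\Delta\times V$. Its polar hypersurface~$\Pi$ contains no line~$\Delta\times\{\xi\}$. It is thus, locally, the zero set of a Weierstrass polynomial in~$t$ without multiple factors. Cover~$\Pi$ by countably many such neighborhoods and discard the zeros of the discriminants. For the remaining~$\xi_0$, which form a set of full measure, $\Pi$ is a graph~$t=p(\xi)$ near each one of its points~$(t_0,\xi_0)$. Near such a point,
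\[
x(t,\xi)=\sum_{j\geq-\nu}x_j(\xi)\,(t-p(\xi))^j,\qquad\nu\geq1,\quad x_{-\nu}\not\equiv0,
\]
with holomorphic coefficients. If~$\nu\geq2$, the most singular term in~\eqref{system} gives~$Q_p(x_{-\nu})\equiv0$, which is impossible. So~$\nu=1$ and~$Q_p(x_{-1})=-x_{-1}$. It follows that~$x_{-1}(\xi)=r(p(\xi))$ for some branch~$r$, and that
\begin{equation}\label{polar}
x(t,\xi)=\frac{r(p(\xi))}{t-p(\xi)}+\text{a holomorphic function of }(t,\xi).
\end{equation}

For~$\eta\in V$, let~$v_\eta(t)$ be the derivative of~$x(t,\cdot)$ at~$\xi_0$ in the direction~$\eta$. It is meromorphic in~$\Delta$ and~$v_\eta(t_1)=\eta$, so its germ at~$t_0$ determines~$\eta$. It solves the equation of variations
\[
v'=\left(\frac{S}{t-t_0}+O(1)\right)v,\qquad S=DQ_{t_0}(r(t_0)).
\]
By~\eqref{polar}, $v_\eta$ is holomorphic at~$t_0$ whenever~$\dd p_{\xi_0}(\eta)=0$. If a holomorphic solution vanishes at~$t_0$ to order exactly~$j\geq0$, its leading coefficient lies in~$\ker(S-j\mathbb{I})$. Filtering the holomorphic solutions by their order, we get
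\[
n-1\leq\dim\ker\dd p_{\xi_0}\leq\sum_{j\geq0}\dim\ker(S-j\mathbb{I})\leq n-1,
\]
where the last inequality holds because~$-2$ is an eigenvalue of~$S$. All three are equalities. Hence~$r$ is principal and~$\dd p_{\xi_0}\neq0$. The image of~$p$ then contains a neighborhood of~$t_0$, and~$r$ is attained.
\end{proof}

The next lemma expresses that, under perturbation, the pole of~$a/t$ splits into poles of the above kind.

\begin{Lemma}\label{residue}
Let~$\ell_t$ be a linear form on~$V$ that depends holomorphically on~$t$ near~$t_*\in\Delta$. Suppose that~$\operatorname{Re}\ell_t(r(t))\geq0$ for every attained branch~$r$ and every~$t$ near~$t_*$. Then~$\operatorname{Re}\ell_{t_*}(a)\geq0$ for every balance~$a$ of~$Q_{t_*}$.
\end{Lemma}

\begin{proof}
For small~$\delta>0$, apply Lemma~\ref{generic} with~$t_1=t_*+\delta$ and choose a solution~$x$ that satisfies its conclusion and for which~$|\delta x(t_1)-a|<\delta$. The function~$z(u)=\delta x(t_*+\delta u)$ solves~\eqref{scaled}. For small~$\delta$ it has no poles on the unit circle, where it converges uniformly to~$a/u$ as~$\delta\to0$. Therefore,
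\[
\frac1{2\pi\ii}\oint_{|t-t_*|=\delta}\ell_t(x(t))\,\dd t=\frac1{2\pi\ii}\oint_{|u|=1}\ell_{t_*+\delta u}(z(u))\,\dd u\longrightarrow\ell_{t_*}(a).
\]
By the residue theorem, the left-hand side is a finite sum of numbers~$\ell_{t_0}(r(t_0))$, with~$r$ attained and~$|t_0-t_*|<\delta$. Its real part is nonnegative.
\end{proof}

\begin{Lemma}\label{span}
For all~$t$ outside a discrete subset of~$\Delta$, the principal balances of~$Q_t$ span~$V$.
\end{Lemma}

\begin{proof}
It suffices to show that the attained branches span~$V$ for one value of~$t$. Suppose that they never do, and choose~$t_*$ where the dimension of their span is maximal. This dimension is constant near~$t_*$, so there is a holomorphic family~$\ell_t$ that annihilates all of them and has~$\ell_{t_*}\neq0$. Lemma~\ref{residue}, applied to the constant multiples of~$\ell_t$, shows that~$\ell_{t_*}$ vanishes at every balance of~$Q_{t_*}$. This contradicts Lemma~\ref{simple}.
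\end{proof}

\section{The quadratic part}\label{sec:quadratic}

Until Section~\ref{sec:time}, $Q$ is a single quadratic field on~$(V,\omega)$, the Hamiltonian field of a nonsingular cubic form~$K$. Let~$T$ be the symmetric trilinear form with~$\dd K_x(v)=T(x,x,v)$. Define a commutative product on~$V$ by
\[
\omega(x\cdot w,v)=T(x,w,v),
\]
so that~$Q(x)=x\cdot x$ and~$DQ(x)w=2\,x\cdot w$. To a balance~$r$ we attach the nonzero linear form
\[
y_r(x)=\omega(x,r)=T(r,r,x).
\]
A line contains at most one balance, so~$y_r$ and~$y_q$ are linearly independent when~$r\neq q$.

\subsection{One principal balance}

\begin{Lemma}\label{ranktwo}
A balance~$r$ is principal if and only if the bilinear form~$T(r,\cdot,\cdot)$ has rank two. In this case there is a linear form~$s_r$, with~$s_r(r)=1$, such that
\begin{equation}\label{factor}
T(r,v,w)=y_r(v)s_r(w)+s_r(v)y_r(w).
\end{equation}
\end{Lemma}

\begin{proof}
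The form~$\omega(DQ(r)v,w)=2T(r,v,w)$ is symmetric. Hence~$DQ(r)$ belongs to the symplectic Lie algebra, and its spectrum, with multiplicities, is symmetric about~$0$. It contains~$-2$. If~$r$ is principal, the other eigenvalues are nonnegative, so they are~$2,0,\ldots,0$. The operator is diagonalizable, and thus has rank two. Conversely, if the rank is two, the kernel has dimension~$n-2$ and the other eigenvalues are~$\pm2$, so~$r$ is principal.

A quadratic form of rank two is a product of two independent linear forms. Write~$T(r,x,x)=2y(x)s(x)$. Since~$T(r,r,r)=\omega(r,r)=0$, we may suppose that~$y(r)=0$. Then~$y_r=T(r,r,\cdot)=s(r)y$, so~$s(r)\neq0$, and we take~$s_r=s/s(r)$.
\end{proof}

In classical terms, a principal balance is an Eckardt point of the cubic~$K=0$. For~$Q^{(k)}$ we have~$T(r_i,f,f)=f_i^2-f_{i+1}^2$, and all the~$r_i$ are principal.

\subsection{The graph of the principal balances}

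We say that two principal balances~$r$ and~$q$ are \emph{adjacent} if~$\omega(r,q)\neq0$.

\begin{Lemma}\label{cartan}
Let~$r$ and~$q$ be different principal balances. If they are not adjacent, then $s_r(q)=s_q(r)=0$ and~$r\cdot q=0$. If they are adjacent, then~$s_r(q)=s_q(r)=-\frac12$, $r\cdot q\neq0$, and
\begin{equation}\label{edge}
2y_r(q)\,(s_r+s_q)=y_r-y_q.
\end{equation}
\end{Lemma}

\begin{proof}
Let~$c=y_r(q)=-y_q(r)$. By~\eqref{factor}, the identity~$T(r,q,\cdot)=T(q,r,\cdot)$ reads
\[
c\,(s_r+s_q)=s_q(r)\,y_q-s_r(q)\,y_r.
\]
If~$c=0$, the independence of~$y_r$ and~$y_q$ gives~$s_q(r)=s_r(q)=0$, and then~$T(r,q,\cdot)=0$ by~\eqref{factor}. If~$c\neq0$, evaluation at~$r$ gives~$c(1+s_q(r))=-c\,s_q(r)$, that is,~$s_q(r)=-\frac12$. By symmetry~$s_r(q)=-\frac12$, and~\eqref{edge} follows. Finally,~$\omega(r\cdot q,r)=T(r,r,q)=c\neq0$.
\end{proof}

\begin{Lemma}\label{valence}
If~$p$ and~$q$ are different principal balances adjacent to~$r$, then~$y_r(p)=-y_r(q)$. In particular, a principal balance is adjacent to at most two others.
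\end{Lemma}

\begin{proof}
Let~$\sigma=s_q(p)=s_p(q)$, which is~$0$ or~$-\frac12$. Evaluating~\eqref{edge} at~$p$, and then exchanging the roles of~$p$ and~$q$, we find
\[
(2\sigma-1)\,y_r(q)=y_r(p)-y_q(p),\qquad(2\sigma-1)\,y_r(p)=y_r(q)-y_p(q).
\]
Since~$y_q(p)+y_p(q)=0$, their sum is~$(2\sigma-2)(y_r(p)+y_r(q))=0$. This proves the first claim. The second one follows because three nonzero numbers cannot be pairwise opposite.
\end{proof}

\begin{Proposition}\label{classification}
If the principal balances of~$Q$ span~$V$, then~$Q$ is linearly equivalent to a product of fields~$Q^{(k)}$. The principal balances of such a product are exactly the vectors~$r_i$ of its factors, and the integers~$k$ are determined by~$Q$ up to order.
\end{Proposition}

\begin{proof}
The adjacency graph is finite. By Lemma~\ref{valence}, each one of its connected components is a path (possibly a single vertex) or a cycle. The subspaces spanned by the components are pairwise~$\omega$-orthogonal, and together they span~$V$. Each one is therefore symplectic, and~$V$ is their direct sum. By Lemma~\ref{cartan}, $T$ vanishes when two of its arguments lie in different summands. Thus~$Q$ is the product of its restrictions to them, and we may consider a single component.

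Number its vertices consecutively~$q_1,\ldots,q_l$. If it is a cycle, Lemma~\ref{valence} shows that every~$y_{q_j}$ vanishes at~$\sum q_i$. This sum is then zero, and we discard the last vertex. In either case we are left with vectors~$q_1,\ldots,q_l$ that span the summand, with~$q_i$ adjacent to~$q_j$ if and only if~$|i-j|=1$. By Lemma~\ref{cartan}, the matrix~$(2s_{q_i}(q_j))$ is the Cartan matrix of type~$A_l$, which is invertible. So the~$q_i$ form a basis of the summand. Since the latter is symplectic,~$l=2k$ for some~$k\geq1$.

By Lemma~\ref{valence},
\[
y_{q_{i+1}}(q_{i+2})=-y_{q_{i+1}}(q_i)=y_{q_i}(q_{i+1}),
\]
so that~$c=y_{q_i}(q_{i+1})$ does not depend on~$i$. Hence, in the basis~$(q_i)$, the coefficients of~$\omega/c$ depend only on~$k$. By~\eqref{factor} and Lemma~\ref{cartan}, so do those of~$T/c$, and therefore so does the multiplication table. The same computation applies to the basis~$r_1,\ldots,r_{2k}$ of~$V_k$. The map~$r_i\mapsto q_i$ is thus an equivalence between~$Q^{(k)}$ and the restriction of~$Q$.

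In a product of fields~$Q^{(k)}$, each~$r_i$ is adjacent to~$r_{i-1}$ and to~$r_{i+1}$. By Lemma~\ref{valence}, any further principal balance would be adjacent to no~$r_i$. It would be~$\omega$-orthogonal to~$V$, which is impossible. The graph is then a union of cycles of lengths~$2k+1$. It depends only on~$Q$, because~$r$ and~$q$ are adjacent exactly when~$r\cdot q\neq0$.
\end{proof}

\subsection{Dependence on time}\label{sec:time}

We return to a system~\eqref{system} that satisfies the hypothesis of the Main Theorem and has the Painlev\'e property.

\begin{Lemma}\label{constant}
There are a product~$Q^0$ of fields~$Q^{(k)}$, defined on a space~$V^0$, and linear isomorphisms~$\Phi_t\colon V^0\to V$, holomorphic in~$t\in\Delta$, such that~$Q_t\circ\Phi_t=\Phi_t\circ Q^0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{span} and Proposition~\ref{classification}, for uncountably many~$t$ there is an equivalence from such a product to~$Q_t$. It maps the basis formed by the vectors~$r_1,\ldots,r_{2k}$ of the factors to the values at~$t$ of certain branches. There are finitely many choices for the product and for the list of branches, so one choice serves for uncountably many~$t$. It defines a holomorphic family of linear maps~$\Phi_t$, and the relation~$Q_t\circ\Phi_t=\Phi_t\circ Q^0$ holds throughout~$\Delta$ by the identity theorem.

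Suppose that~$\ker\Phi_{t_0}\neq0$. This subspace is mapped into itself by~$Q^0$, so it contains a balance~$a$ of~$Q^0$ (Section~\ref{sec:balances}). Then~$\Phi_t(a)$ is a holomorphic solution of~$Q_t(x)+x=0$ that vanishes at~$t_0$. The origin is a simple solution, so~$\Phi_t(a)$ vanishes identically. But~$\Phi_t$ is invertible for some~$t$, a contradiction.
\end{proof}

\section{The terms of lower degree}\label{sec:lower}

After the change of variables~$x=\Phi_t(f)$, which preserves the Painlev\'e property, the quadratic part is the constant field~$Q^0$. Its principal branches are the constant vectors~$r_i$ of the factors.

\emph{All of them are attained.} Otherwise, suppose that the vector~$r_j$ of a factor~$V_k$ is not. Let~$\ell$ be the linear form that equals~$1$ at the other~$2k$ vectors~$r_i$ of this factor and vanishes on the other factors. It is nonnegative at all the attained branches, while~$\ell(r_j)=-2k$. This contradicts Lemma~\ref{residue}.

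\subsection{The linear terms}

Fix a factor~$V_k$. By~\eqref{model}, its equations may be written as
\begin{equation}\label{lower}
(f_i+f_{i+1})'=f_i^2-f_{i+1}^2+L_i(t,f)+c_i(t),\qquad i\in\Z/N.
\end{equation}
Here the~$L_i(t,\cdot)$ are linear forms on the whole of~$V^0$, and~$\sum L_i=0$.

Let~$r$ be either a principal balance of another factor, or one of the vectors~$r_j$ of this one with~$j\notin\{i-1,i,i+1\}$. If a solution has a simple pole at~$t_0$ with residue~$r$, its components~$f_i$ and~$f_{i+1}$ are holomorphic at~$t_0$. Taking residues in~\eqref{lower} gives~$L_i(t_0,r)=0$. Since~$r$ is attained, this holds for an open set of~$t_0$, and hence in all of~$\Delta$.

These vectors~$r$ span the other factors together with the subspace~$f_i=f_{i+1}=0$ of~$V_k$. The system is therefore a product, and
\[
L_i=\mu_i(t)f_i+\nu_i(t)f_{i+1}
\]
for some holomorphic functions~$\mu_i$ and~$\nu_i$. The vanishing of~$\sum L_i$ on~$V_k$ means that~$\mu_i+\nu_{i-1}$ does not depend on~$i$; call it~$2\kappa(t)$. In the variables~$h_i=f_i+\frac12(\mu_i-\kappa)$, equations~\eqref{lower} become
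\begin{equation}\label{shifted}
(h_i+h_{i+1})'=h_i^2-h_{i+1}^2+\kappa\,(h_i+h_{i+1})+\beta_i(t),
\end{equation}
with~$\beta_i$ holomorphic. Since~$\Delta$ is simply connected, there are holomorphic functions~$g$, without zeros, and~$\tau$, such that~$g'=\kappa g$ and~$\tau'=g$. For~$\varphi_i=h_i/g$ and~$\alpha_i=\beta_i/g^2$, we obtain
\begin{equation}\label{almost}
(\varphi_i+\varphi_{i+1})'=\tau'\,\big(\varphi_i^2-\varphi_{i+1}^2+\alpha_i(t)\big),
\end{equation}
where~$\sum\varphi_i$ is a given function of~$t$.

\subsection{The constant terms}

It remains to see that the~$\alpha_i$ are constant (compare the local expansions in~\cite{veselov}). Consider a solution with a simple pole at~$t_0$ and residue~$r_i$. Near~$t_0$, take~$u=\tau(t)-\tau(t_0)$ as the independent variable, which removes the factor~$\tau'$ from~\eqref{almost}. We have
\[
\varphi_i=\frac1u+p+O(u),\qquad\varphi_{i+1}=-\frac1u+q+O(u),
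\]
and the other components are holomorphic. The coefficients of~$1/u$ in the equations~\eqref{almost} of indices~$i-1$ and~$i+1$ give~$p=0$ and~$q=0$, respectively. Hence
\[
\varphi_i-\varphi_{i+1}=\frac2u+O(u),\qquad\varphi_i+\varphi_{i+1}=w_1u+w_2u^2+O(u^3).
\]
The coefficient of~$u$ in the equation of index~$i$ now gives
\[
2w_2=2w_2+\frac{\dd\alpha_i}{\dd u}\Big|_{u=0}.
\]
Thus~$\alpha_i'(t_0)=0$. Since~$r_i$ is attained,~$\alpha_i$ is constant. Adding the equations~\eqref{almost} and integrating, we get~$2\sum\varphi_i=\tau\sum\alpha_i+\gamma$ for some constant~$\gamma$, and the factor has the form~\eqref{chain}.

This proves that the condition in the Main Theorem is necessary. The statements about partitions follow from Section~\ref{sec:model} and Proposition~\ref{classification}.

\subsection{The autonomous case}

Suppose that the original system is autonomous and Hamiltonian. The branches are constant, and so are~$\Phi_t$, $\mu_i$, $\kappa$ and~$\beta_i$. The factors are symplectic and pairwise orthogonal, so each one of the systems~\eqref{shifted} is Hamiltonian and has zero divergence. On the affine hyperplane where~$h$ lives, the terms~$h_i^2-h_{i+1}^2$ define the Hamiltonian field of~$\frac13\sum h_i^3$, and the remaining ones have divergence~$2k\kappa$. Hence~$\kappa=0$, and we may take~$g=1$ and~$\tau=t$. Since~$\sum h_i$ is constant,~$\sum\alpha_i=0$. This proves the necessity in Corollary~\ref{autonomous}.

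\section{The solutions of the dressing chains}\label{sec:converse}

We now prove the sufficiency in the Main Theorem and in Corollary~\ref{autonomous}. The solutions of~\eqref{chain} are obtained by composing with~$\tau$ solutions of the system on~$\C^N$
\begin{equation}\label{plain}
(f_i+f_{i+1})'=f_i^2-f_{i+1}^2+\alpha_i,\qquad i\in\Z/N.
\end{equation}
It is enough to show that \emph{for~$N$ odd and every~$\alpha\in\C^N$, all the solutions of~\eqref{plain} are meromorphic in~$\C$}. This is stated as an expectation in~\cite{veselov}, so we include the argument. With the notation of~\eqref{parameters}, call~$\alpha$ \emph{resonant} if~$\varepsilon=0$ or if~$b_i-b_j\in\varepsilon\Z$ for some~$i\neq j$. The resonant parameters form a closed set, which is a countable union of hyperplanes.

\subsection{Nonresonant parameters}

We use the following special case of the theorems of Jimbo, Miwa and Ueno~\cite{jmu} and of Miwa~\cite{miwa}; see also~\cite{malgrange,palmer}. It concerns the isomonodromic deformations of~$\dd\Psi/\dd\lambda=A\Psi$.

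\begin{Theorem}\label{miwa}
Let~$A=A_2\lambda+A_1+A_0\lambda^{-1}$ be an~$N\times N$ matrix. Suppose that~$A_2$ is a fixed diagonal matrix with distinct eigenvalues and that the eigenvalues of~$A_0$ are distinct modulo~$\Z$. Let~$\Theta$ be the diagonal part of~$A_1$, let~$G$ be the matrix with zero diagonal such that~$[G,A_2]=A_1-\Theta$, and let~$\Omega=\lambda\,\dd\Theta+[G,\dd\Theta]$. Then the system
\[
\dd A=\partial_\lambda\Omega+[\Omega,A],
\]
in the independent variables~$\Theta\in\C^N$, is completely integrable, and its solutions are meromorphic in~$\C^N$.
\end{Theorem}

Let~$\alpha$ be nonresonant and let~$f$ be a local solution of~\eqref{plain}. After a translation of~$t$, the mean of the~$f_i$ is~$\frac12\varepsilon t$. We take the usual Lax pair of the Noumi--Yamada system~\cite{noumi}. Let~$\Lambda$ be the cyclic shift,~$(\Lambda v)_i=v_{i+1}$, and let
\begin{gather*}
F=\operatorname{diag}\big(f_i-\tfrac12\varepsilon t\big),\qquad Y=\operatorname{diag}(f_i+f_{i+1}),\qquad B=\operatorname{diag}(b_i),\\
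A=\varepsilon^{-1}\big(\Lambda^2\lambda+Y\Lambda+B\lambda^{-1}\big),\qquad U=\Lambda\lambda+F.
\end{gather*}
For a diagonal matrix~$D$, write~$D^+=\Lambda D\Lambda^{-1}$. Then~$Y=F+F^++\varepsilon t\,\mathbb{I}$, and
\[
\varepsilon[U,A]=\lambda\,\big(Y^+-Y+F-F^{++}\big)\Lambda^2+\big(Y(F-F^+)+B^+-B\big)\Lambda.
\]
The first term vanishes. By~\eqref{parameters}, system~\eqref{plain} is therefore equivalent to~$\partial_tA=\partial_\lambda U+[U,A]$.

Pass to the Fourier basis, in which~$\Lambda$ is diagonal, with the~$N$th roots of unity~$\zeta_j$ as entries. Since~$N$ is odd,~$A_2=\Lambda^2/\varepsilon$ has distinct eigenvalues. Those of~$A_0=B/\varepsilon$ are distinct modulo~$\Z$. In this basis each diagonal entry of~$F$ is~$\frac1N\operatorname{tr}F=0$. From
\[
A_1=t\Lambda+\varepsilon^{-1}(F\Lambda+\Lambda F)
\]
we get~$\Theta=t\Lambda$ and~$G_{ij}(\zeta_j^2-\zeta_i^2)=F_{ij}(\zeta_j+\zeta_i)$. As~$\zeta_i+\zeta_j\neq0$, this means that~$[G,\Lambda]=F$, so that~$\Omega=U\,\dd t$ along the line~$\Theta=t\Lambda$.

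Thus~$A$ is the restriction to this line of a solution of the system in Theorem~\ref{miwa}. That solution is holomorphic at the initial point, so its restriction is meromorphic in~$\C$. The same then holds for~$Y$ and for~$f$.

\subsection{Resonant parameters}

Let~$\alpha$ be resonant, and fix an initial value at~$t=0$. Choose a line~$s\mapsto\alpha+s\beta$ that passes through a nonresonant parameter. The resonant values of~$s$ form a closed countable set, so there is an annulus~$\sigma_1<|s|<\sigma_2$ free of them. Let~$f(t,s)$ be the solution of~\eqref{plain} with parameter~$\alpha+s\beta$ and the given initial value. It is holomorphic in~$\{|t|<\rho,\ |s|<\sigma_2\}$ for some~$\rho>0$. By the nonresonant case and Theorem~\ref{rothstein}, it is meromorphic in~$\C\times\{\sigma_1<|s|<\sigma_2\}$. By Theorem~\ref{levi}, it is meromorphic in~$\C\times\{|s|<\sigma_2\}$. The line~$s=0$ is not contained in its polar set, so~$f(\cdot,0)$ is meromorphic in~$\C$. This completes the proofs of the Main Theorem and of Corollary~\ref{autonomous}.

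\end{document}
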